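\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=red, linkcolor=blue, urlcolor=red}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\pr}{\operatorname{pr}}

\title{A short proof of the global index theorem for threefold foliations}
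\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14J30, 37F75}
\keywords{Foliations, global index, index one cover, vector fields}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu and Qin that log canonical Calabi--Yau foliations have bounded index in dimension at most three, and of its log version. The argument also gives an optimal bound for foliations of rank one in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this note are complex.

Our purpose is to give a short proof of the following result of Liu and Qin.

\begin{thm}[{\cite[Theorem 1.1]{LQ26}}]\label{thm:main}
There is a positive integer $I$ such that $IK_{\Ff}\sim 0$ for every log canonical foliation $\Ff$ with $K_{\Ff}\equiv 0$ on a normal projective variety of dimension at most three.
\end{thm}

We obtain the statement with a boundary as well.

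\begin{thm}[{\cite[Theorem 1.2]{LQ26}}]\label{thm:log}
For every DCC set $\Gamma\subset[0,1]\cap\Q$ there is a positive integer $I(\Gamma)$ with the following property. If $(X,\Ff,B)$ is a projective lc foliated triple such that $\dim X\le 3$, the coefficients of $B$ lie in $\Gamma$, and $K_{\Ff}+B\equiv 0$, then $I(\Gamma)(K_{\Ff}+B)\sim 0$.
\end{thm}

This is the three-dimensional case of \cite[Conjecture 5.3]{LMX24}. Three parts of it predate \cite{LQ26}:
\begin{enumerate}
\item the case $\Ff=TX$, due to Jiang \cite{Jia21} and Xu \cite{Xu19};
\item the case $B\neq 0$, due to Liu, Luo, and Meng \cite{LLM23};
\item the case of surfaces, due to Pereira \cite{Per05} for canonical foliations, and to \cite{LLM23} in general.
\end{enumerate}
Like \cite{LQ26}, we quote (1) and (2), and the fact that $K_{\Ff}+B$ is torsion. The work lies in the case $B=0$ and $0<\rk\Ff<\dim X$, where we prove explicit bounds. The \emph{index} of a torsion divisor $D$ is the least positive integer $r$ with $rD\sim 0$, and $\varphi$ denotes Euler's function.

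\begin{thm}\label{thm:explicit}
Let $\Ff$ be an lc foliation on a normal projective variety $X$ of dimension $n$, and suppose that $K_{\Ff}$ is torsion of index $r$.
\begin{enumerate}
\item If $\rk\Ff=1$, then $\varphi(r)\le 2n$.
\item Suppose that $n=3$, $\rk\Ff=2$, and $a(E,\Ff)>-1$ for every prime divisor $E$ over $X$. Then $r\le 66$. If moreover $\Ff$ is not algebraically integrable, then $r\le 30$.
\end{enumerate}
\end{thm}

\begin{rem}
For $n=2$, part (1) gives Pereira's list $r\in\{1,2,3,4,5,6,8,10,12\}$. For $n=3$ it gives $r\le 18$. Part (2) applies to canonical foliations, so we also recover the bound $30$ of \cite{LQ26}. The bounds $2n$ and $66$ are attained; see Remark \ref{rem:sharp}.
\end{rem}

\subsection*{Ideas of the proof and relation to earlier work}
On a suitable Galois cover of $X$, some deck transformation multiplies a volume form along the leaves by a primitive $r$-th root of unity $\lambda$. We bound $r$ by expressing $\lambda$ through the eigenvalues of a small rational matrix.

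Two ideas are taken from \cite{LQ26}: to use the structure theorem of Druel and Ou \cite{DO22} in rank two, and to find the matrix in the action on the periods of a semi-abelian variety. The proof becomes short through three changes.

First, we apply \cite{DO22} to the index one cover instead of $X$. Discrepancies on that cover are integers, so its foliation is canonical unless some divisor over $X$ has discrepancy $-1$, and that case has already been covered by the theorem for $B\ne0$. This is the foliated form of a classical device \cite[Corollary 5.21]{KM98}. It replaces the reduction to canonical foliations in \cite[Section 3]{LQ26}, which needs the Campana--P\u{a}un theorem and the ACC for minimal log discrepancies of surfaces.

Second, from the group-theoretic alternative of \cite{DO22} we keep only the fact that the foliation has a basis of commuting vector fields. This property passes to any quasi-\'etale cover, so no group law or equivariant compactification has to be lifted. The single Proposition \ref{prop:fields}, modelled on the rank one argument of \cite[Section 5]{LQ26}, then does the work of \cite[Sections 4--7]{LQ26}. It makes no use of the algebraic rank or of Druel's product theorem \cite[Proposition 8.14]{Dru21}. Additive subgroups are ruled out by log canonicity alone. This is an elementary instance of the principle, familiar from \cite{LPT18}, that a mildly singular foliation with trivial canonical class is not uniruled.

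Third, in the other alternative of \cite{DO22}, the number $\lambda$ is an eigenvalue of a correspondence on a K3 or abelian surface. The argument is a variant of the classical one for pluricanonical representations \cite[\S 14]{Uen75}. As a result, algebraically integrable foliations need no separate treatment through ACSS modifications and the canonical bundle formula.

The only substantial results on foliations that we import are Theorems \ref{thm:known} and \ref{thm:DO} and the existence of F-dlt modifications. All three are also inputs of \cite{LQ26}, and no statement proved in \cite{LQ26} is used. This note was written by an AI model.

\section{Preliminaries}

Our conventions are those of \cite{KM98} for varieties and of \cite{CS21,LLM23} for foliations. Let $\Ff\subset TX$ be a foliation of rank $p$ on a normal variety. We regard sections of $\Oo_X(K_{\Ff})=(\det\Ff)^\vee$ as $p$-forms along the leaves. If $Y\to X$ is dominant and generically finite, $\Ff_Y$ denotes the induced foliation.

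For a prime divisor $E$ over $X$, put $\epsilon(E)=0$ if $E$ is invariant and $\epsilon(E)=1$ otherwise. A foliated triple $(X,\Ff,B)$ is \emph{lc} if its discrepancies satisfy $a(E,\Ff,B)\ge-\epsilon(E)$ for all $E$. We omit $B$ when it is zero, and call $\Ff$ \emph{canonical} if $a(E,\Ff)\ge 0$ for all $E$.

A \emph{quasi-\'etale cover} is a finite surjective morphism $\pi\colon Y\to X$ of normal varieties that is \'etale in codimension one. For such a cover, $\Ff_Y$ is the reflexive pullback of $\Ff$, and $K_{\Ff_Y}=\pi^*K_{\Ff}$. The Galois closure of $\pi$ is again quasi-\'etale.

\begin{thm}\label{thm:known}
For every DCC set $\Gamma\subset[0,1]\cap\Q$ there is a positive integer $I_0(\Gamma)$ such that every triple $(X,\Ff,B)$ as in Theorem \ref{thm:log} satisfies:
\begin{enumerate}
\item $K_{\Ff}+B\sim_{\Q}0$ \textup{\cite[Theorem 1.8]{LLM23}};
\item if $B\ne 0$, then $I_0(\Gamma)(K_{\Ff}+B)\sim0$ \textup{\cite[Theorem 1.1]{LLM23}};
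\item if $B=0$ and $\Ff=TX$, then $I_0(\Gamma)K_X\sim 0$ \textup{\cite[Corollary 1.7]{Jia21}, \cite[Theorem 1.13]{Xu19}}.
\end{enumerate}
\end{thm}

The reference for (1) gives $\mathbb R$-linear equivalence. For a $\Q$-divisor this implies $\Q$-linear equivalence, because a rational linear system with a real solution has a rational one. The references for (3) treat threefolds, and lower dimensions follow by taking a product with an abelian variety.

\begin{thm}[{\cite[Theorem 1.1]{DO22}}]\label{thm:DO}
Let $\Gg$ be a canonical foliation of corank one on a projective klt variety $Y$, with $K_{\Gg}\equiv 0$. Then there is a quasi-\'etale cover $Z=S\times C\to Y$, where $S$ is a projective variety with canonical singularities and $K_S\sim0$, such that one of the following holds.
\begin{enumerate}
\item $C$ is a smooth projective curve and $\Gg_Z$ is induced by the projection to $C$.
\item $C$ is an equivariant compactification of a commutative algebraic group of dimension at least two, and $\Gg_Z$ is the pullback of a foliation $\Hh\cong\Oo_C^{\oplus(\dim C-1)}$ on $C$ induced by a Lie subgroup of codimension one.
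\end{enumerate}
\end{thm}

The next formula is well known; compare \cite[Proposition 5.20]{KM98} and \cite[Lemma 4.3]{Dru21}.

\begin{lem}\label{lem:discrepancy}
Let $\pi\colon Y\to X$ be a quasi-\'etale cover and let $\Ff$ be a foliation on $X$ with $K_{\Ff}$ $\Q$-Cartier. Let $E'$ be a prime divisor over $Y$, lying above the prime divisor $E$ over $X$ with ramification index $e$. Then $\epsilon(E')=\epsilon(E)$ and
\[
a(E',\Ff_Y)+\epsilon(E')=e\,\bigl(a(E,\Ff)+\epsilon(E)\bigr).
\]
\end{lem}

\begin{proof}
Choose a model $X'$ of $X$ containing $E$, and let $\pi'\colon Y'\to X'$ be its normalization in $\C(Y)$. We work at the generic points of $E$ and $E'$. There $\pi'^*TX'(-\log E)=TY'(-\log E')$, and this identifies the pullback of the subbundle $\Ll=\Ff_{X'}\cap TX'(-\log E)$ with $\Ff_{Y'}\cap TY'(-\log E')$.

The divisor $E=\{x=0\}$ is non-invariant exactly when $\Ll|_E$ contains the section $x\partial_x$. This condition is preserved and reflected by pullback, so $\epsilon(E')=\epsilon(E)$. Since $\Ll$ has colength $\epsilon(E)$ in $\Ff_{X'}$, and likewise on $Y'$, taking determinants gives
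\[
K_{\Ff_{Y'}}+\epsilon(E')E'=\pi'^*\bigl(K_{\Ff_{X'}}+\epsilon(E)E\bigr).
\]
Now subtract the pullback of $K_{\Ff}$ from both sides.
\end{proof}

Suppose that $K_{\Ff}$ is torsion. A \emph{trivializing cover} is a Galois quasi-\'etale cover $R\to X$ with $K_{\Ff_R}\sim0$. The cyclic cover defined by $K_{\Ff}$, which we call the index one cover, is an example.

\begin{lem}\label{lem:cover}
Let $\Ff$ be an lc foliation on a normal projective variety $X$, with $K_{\Ff}$ torsion of index $r$. Let $R\to X$ be a trivializing cover and let $\eta$ generate $\Oo_R(K_{\Ff_R})$.
\begin{enumerate}
\item There is $\gamma\in\Gal(R/X)$ with $\gamma^*\eta=\lambda\eta$, where $\lambda$ is a primitive $r$-th root of unity.
\item $\Ff_R$ is lc. It is canonical if $a(E,\Ff)>-1$ for every prime divisor $E$ over $X$.
\end{enumerate}
\end{lem}

\begin{proof}
The Galois group acts on $H^0(R,K_{\Ff_R})=\C\eta$ through a character $\chi$. We have $mK_{\Ff}\sim0$ if and only if $\eta^{\otimes m}$ descends to $X$, that is, if and only if $\chi^m=1$. So the image of $\chi$ is cyclic of order $r$, which proves (1).

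By Lemma \ref{lem:discrepancy}, $\Ff_R$ is lc. Under the extra hypothesis, the same lemma shows that all discrepancies of $\Ff_R$ exceed $-1$. They are integers because $K_{\Ff_R}$ is Cartier, so they are non-negative.
\end{proof}

\section{Reduction}

In this section we pass to a klt threefold, and show that a boundary appears unless the hypothesis of Theorem \ref{thm:explicit}(2) holds.

\begin{prop}\label{prop:reduction}
Let $\Ff$ be an lc foliation of rank two on a normal projective threefold $X$. There are a birational morphism $g\colon X'\to X$ from a projective klt threefold and a reduced divisor $B'$ such that $(X',\Ff_{X'},B')$ is lc and
\[
K_{\Ff_{X'}}+B'=g^*K_{\Ff}.
\]
Moreover, $B'=0$ if and only if $a(E,\Ff)>-1$ for every prime divisor $E$ over $X$.
\end{prop}

\begin{proof}
Let $g$ be an F-dlt modification \cite[Theorem 1.4]{CS21}, and let $B'$ be the sum of its non-invariant exceptional divisors. By that theorem, $X'$ is klt, the displayed equality holds, and $(\Ff_{X'},B')$ is F-dlt. Every component of $B'$ has discrepancy $-1$ with respect to $\Ff$, which gives one implication.

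Conversely, suppose that $B'=0$. By the definition of F-dlt, there is a foliated log resolution $h\colon W\to X'$ whose exceptional divisors $E$ all satisfy $a(E,\Ff)>-\epsilon(E)$. Let $D$ be the sum of the non-invariant ones. Then $h^*K_{\Ff_{X'}}=K_{\Ff_W}+B_W$, with $B_W\le cD$ for some $0\le c<1$. On a foliated log resolution, $\Ff_W$ is canonical and $(W,\Ff_W,D)$ is lc \cite[Lemma 2.9 and Section 3]{CS21}. Hence every prime divisor $E$ over $X$ satisfies
\[
a(E,\Ff)\ge a(E,\Ff_W,cD)=(1-c)\,a(E,\Ff_W)+c\,a(E,\Ff_W,D)\ge -c>-1.\qedhere
\]
\end{proof}

\section{Foliations spanned by commuting vector fields}

The results of this section hold in every dimension and rank.

\begin{lem}\label{lem:additive}
Let $\Gg$ be an lc foliation with $K_{\Gg}\sim0$ on a normal projective variety $R$. Then no non-zero section of $\Gg$ generates an algebraic action of $\mathbb G_a$ on $R$.
\end{lem}

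\begin{proof}
Suppose that $v\ne0$ generates such an action. By Rosenlicht's theorems on quotients and cross-sections \cite{Ros56}, $R$ has a dense open subset $V\times\mathbb A^1$, with $V$ smooth, on which $v=\partial_t$. Since $\Gg$ contains $\partial_t$ and is closed under the Lie bracket, on this subset it is the pullback of a foliation $\Hh$ on $V$. After shrinking $V$, choose a generator $\theta$ of $\Oo_V(K_{\Hh})$.

A generator of $\Oo_R(K_{\Gg})$ restricts to $u\,\theta\wedge dt$, where $u$ is a unit on $V\times\mathbb A^1$. Such a unit does not depend on $t$. The generator therefore has a double pole along the divisor $E=V\times\{\infty\}$ of $V\times\mathbb P^1$. Thus $a(E,\Gg)=-2$, and $\Gg$ is not lc.
\end{proof}

\begin{prop}\label{prop:fields}
Let $\Ff$ be an lc foliation of rank $p\geq 1$ on a normal projective variety $X$ of dimension $n$, with $K_{\Ff}$ torsion of index $r$. Suppose that on some quasi-\'etale cover $R\to X$ the sheaf $\Ff_R$ is free, with a basis of commuting vector fields. Then there is a matrix $M\in\GL_m(\Z)$ of finite order, with $m\le 2n$, such that a product of $p$ eigenvalues of $M$ is a primitive $r$-th root of unity.
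\end{prop}

\begin{proof}
\noindent\textbf{Step 1.} We write the root of unity as a determinant. The basis lifts to any further quasi-\'etale cover, so we may assume that $R\to X$ is Galois. It is then a trivializing cover; take $\eta,\gamma,\lambda$ from Lemma \ref{lem:cover}. The space $\g=H^0(R,\Ff_R)$ is a commutative Lie algebra of dimension $p$, and $\gamma_*\g=\g$. Evaluating $\gamma^*\eta=\lambda\eta$ on a basis of $\g$ gives
\begin{equation}\label{eq:det}
\lambda=\det(\gamma_*|_{\g}).
\end{equation}

\medskip

\noindent\textbf{Step 2.} We embed $\g$ in the Lie algebra of a semi-abelian variety. Recall that $H^0(R,TR)=\Lie\Aut^0(R)$ \cite[Lemma 3.4]{MO67}. Let $A\subset\Aut^0(R)$ be the Zariski closure of $\exp\g$. It is a connected commutative algebraic group, normalized by $\gamma$.

By the structure theory of such groups \cite{Mil17}, the largest connected affine subgroup of $A$ is a product $T\times U$ of a torus and a vector group, $U$ is preserved by every automorphism of $A$, and $G=A/U$ is semi-abelian. Every non-zero element of $\Lie U$ generates a subgroup $\mathbb G_a$. As $\Ff_R$ is lc, Lemma \ref{lem:additive} gives $\g\cap\Lie U=0$. So $\g\to\Lie G$ is a $\gamma$-equivariant injection.

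\medskip

\noindent\textbf{Step 3.} We show that $\dim G\le n$. Let $y\in R$ be a general point, and let $H$ be the identity component of its stabilizer in $A$. The group $H$ acts faithfully on $\Oo_{R,y}/\mathfrak m_y^k$ for $k\gg0$, so it is affine. Hence $H=(H\cap T)\times(H\cap U)$. A torus that acts faithfully has trivial stabilizers at general points, so $H\subset U$. Therefore
\[
\dim G\le\dim A/H=\dim (A\cdot y)\le n.
\]

\medskip

\noindent\textbf{Step 4.} Let $\Lambda$ be the kernel of $\exp\colon\Lie G\to G$. It is discrete, so it is free of rank $m\le 2n$. It spans $\Lie G$ over $\C$, because this holds for tori and for abelian varieties. Let $M$ be the matrix of $\gamma$ acting on $\Lambda$; it has finite order. The equivariant maps
\[
\g\hookrightarrow\Lie G\twoheadleftarrow\Lambda\otimes_{\Z}\C
\]
show that each eigenvalue of $\gamma_*|_{\g}$ is an eigenvalue of $M$. We conclude by \eqref{eq:det}.
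\end{proof}

\section{The rank two case}

We now bound the index on the klt model given by Proposition \ref{prop:reduction}.

\begin{prop}\label{prop:ranktwo}
Theorem \ref{thm:explicit}(2) holds when $X$ is klt.
\end{prop}

\begin{proof}
Let $Y\to X$ be the index one cover. Then $Y$ is klt \cite[Proposition 5.20]{KM98}, and $\Ff_Y$ is canonical by Lemma \ref{lem:cover}(2). Let $Z=S\times C\to Y$ be the cover given by Theorem \ref{thm:DO}.

\medskip

\noindent\textbf{Case 1: $C$ is a curve.} Here $\Ff$ is algebraically integrable and $S$ is a surface. Its minimal resolution $\widetilde S$ has trivial canonical bundle, so it is a K3 or an abelian surface. Let $\alpha$ be a non-zero holomorphic $2$-form on $\widetilde S$, viewed also as a generator of $\Oo_S(K_S)$.

Let $R\to X$ be the Galois closure of $Z\to X$, with induced map $f\colon R\to Z$. The restriction $\eta$ of $(\pr_S\circ f)^*\alpha$ to the leaves generates $\Oo_R(K_{\Ff_R})$. Take $\gamma$ and $\lambda$ from Lemma \ref{lem:cover}(1).

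Since $\gamma$ preserves $\Ff_R$, this foliation is induced both by $\pr_C\circ f$ and by $\pr_C\circ f\circ\gamma$. So both maps are constant on the closure $L$ of a general leaf. As $f$ is finite, $\pr_S\circ f$ and $\pr_S\circ f\circ\gamma$ restrict to finite surjections $L\to S$. On a suitable resolution $\widetilde L$ of $L$, they induce generically finite morphisms
\[
u,w\colon\widetilde L\to\widetilde S,
\]
and the relation $\gamma^*\eta=\lambda\eta$ becomes $w^*\alpha=\lambda\,u^*\alpha$. The projection formula gives
\[
u_*w^*[\alpha]=\lambda\,(\deg u)\,[\alpha]\quad\text{in }H^2(\widetilde S,\C),
\]
where $[\alpha]\ne0$. Thus $\lambda$ is an eigenvalue of the endomorphism $(\deg u)^{-1}u_*w^*$ of $H^2(\widetilde S,\Q)$. Hence $\varphi(r)\le b_2(\widetilde S)\le22$, which forces $r\le66$.

\medskip

\noindent\textbf{Case 2: $\dim C\ge2$.} The Lie algebra of the subgroup that induces $\Hh$ is a commutative subspace of $H^0(C,\Hh)$ of dimension $\dim C-1$. Since $\Hh$ is free of that rank, it has a basis of commuting vector fields. The factor $S$ is a point or an elliptic curve, so $\Ff_Z=\pr_S^*TS\oplus\pr_C^*\Hh$ also has such a basis.

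By Proposition \ref{prop:fields}, $r$ divides the order of a finite order matrix in $\GL_m(\Z)$ with $m\le6$. That order is the least common multiple of some integers $d_i$ with $\sum\varphi(d_i)\le6$. It is at most $18$ if some $\varphi(d_i)=6$. It is at most $30$ if some $\varphi(d_i)=4$, as then $d_i\in\{5,8,10,12\}$ and the least common multiple of the others lies in $\{1,2,3,4,6\}$. Otherwise it divides $12$. Hence $r\le30$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
(1) On the index one cover $Y$, the sheaf $\Ff_Y$ is reflexive of rank one with trivial dual, so it is generated by one vector field. By Proposition \ref{prop:fields}, a primitive $r$-th root of unity is an eigenvalue of an integer matrix of size at most $2n$. Thus $\varphi(r)\le2n$.

(2) Take $g\colon X'\to X$ from Proposition \ref{prop:reduction}. Then $B'=0$, so $\Ff_{X'}$ has the same discrepancies as $\Ff$. The index of $K_{\Ff}=g_*K_{\Ff_{X'}}$ divides that of $K_{\Ff_{X'}}$, and Proposition \ref{prop:ranktwo} applies to $X'$.
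\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:known}(1), $K_{\Ff}$ is torsion, say of index $r$. Put $I_0=I_0(\{0,1\})$. If $\rk\Ff=0$, then $r=1$. If $\Ff=TX$, then $r$ divides $I_0$ by Theorem \ref{thm:known}(3). If $\rk\Ff=1$, then $r\le18$ by Theorem \ref{thm:explicit}(1).

In the remaining case, $\dim X=3$ and $\rk\Ff=2$. Take $g$ and $B'$ from Proposition \ref{prop:reduction}. If $B'\ne0$, then $I_0(K_{\Ff_{X'}}+B')\sim0$ by Theorem \ref{thm:known}(2), and pushing forward gives $I_0K_{\Ff}\sim0$. If $B'=0$, then $r\le66$ by Theorem \ref{thm:explicit}(2). So we may take $I=\operatorname{lcm}(I_0,1,2,\dots,66)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Apply Theorem \ref{thm:main} if $B=0$, and Theorem \ref{thm:known}(2) if $B\ne0$.
\end{proof}

\begin{rem}\label{rem:sharp}
Suppose that $\varphi(r)=2n\ge4$. Let $Y$ be an abelian variety of dimension $n$ with complex multiplication by $\Z[\zeta_r]$. Each non-trivial power of $\zeta_r$ has finitely many fixed points, so $Y\to Y/\mu_r$ is quasi-\'etale. An eigenvector of $\zeta_r$ in $\Lie Y$ spans a regular, hence lc, foliation. It descends to a rank one foliation on $Y/\mu_r$, which is lc by Lemma \ref{lem:discrepancy} and has index $r$ by Lemma \ref{lem:cover}.

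Next, let $S$ be a K3 surface with an automorphism of order $66$ acting faithfully on $H^0(S,K_S)$ \cite{Kon92}. Let $\Z/66$ act on an elliptic curve $C$ freely by translations. The fibres of $(S\times C)/(\Z/66)\to C/(\Z/66)$ form a regular foliation whose canonical class has index $66$.
\end{rem}

\end{document}
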